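\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Diederich-Forn{\ae}ss Index and Distances to Level Sets]{The Strong Diederich-Forn{\ae}ss Index on $C^2$ Domains via Distances to Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrington characterized the strong Diederich-Forn{\ae}ss index of a relatively compact Stein domain with $C^2$ boundary in two ways: by a differential inequality on the null-space of the Levi-form, and by the existence of a Hermitian metric satisfying a curvature inequality there. We give a short, self-contained proof of both theorems. Necessity and sufficiency follow from one formula comparing complex Hessians at two points of a gradient line. The weight in the boundary inequality is explicit: it comes from the logarithm of the distance to an interior level set of the given defining function.
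\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex manifold $M$ of dimension $n\geq2$ with a smooth Hermitian metric $\ip{\cdot,\cdot}$ and fundamental form $\omega$, and a domain $\Omega\Subset M$ with $C^2$ boundary. Given $0\leq\eta<1$, $C>0$, and a $C^2$ defining function $\rho$, put $u=-\log(-\rho)$ and consider the inequality
\begin{equation}\label{eq:DF}
  \ddbar u(W,\bar W)-\eta|Wu|^2\geq C|W|^2\quad\text{for all }W\in T^{1,0}(M).
\end{equation}
For $\eta=0$ this is the strong Oka property $i\ddbar(-\log(-\rho))\geq C\omega$. For $\eta>0$ it is the same as $i\ddbar(-(-\rho)^\eta)\geq\eta C(-\rho)^\eta\omega$. The \emph{strong Diederich-Forn{\ae}ss index} $DF(\Omega)$ is the supremum of those $\eta\in(0,1)$ for which some $\rho$ and $C$ satisfy \eqref{eq:DF} on all of $\Omega$, and is $0$ if there are none. We say that \eqref{eq:DF} holds \emph{near $\partial\Omega$} if it holds on $V\cap\Omega$ for a neighborhood $V$ of $\partial\Omega$.

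Positivity of the index for $C^2$ pseudoconvex domains is due to Diederich and Forn{\ae}ss \cite{DiFo77} in Stein manifolds and to Ohsawa and Sibony \cite{OhSi98} in projective space. Its size governs Sobolev estimates for the Bergman projection \cite{BeCh00}. For smooth domains in $\mathbb{C}^n$, Liu \cite{Liu19} reduced its computation to an inequality on the boundary, which Yum \cite{Yum21} expressed through D'Angelo's one-form. Adachi and Yum \cite{AdYu21} treated smooth domains in complex manifolds; see also Dall'Ara and Mongodi \cite{DaMo23}. These arguments take three derivatives of a defining function. Harrington \cite{Har22} extended the characterization to $C^2$ boundaries and recast it in terms of curvature. Our purpose is to give a simpler proof of his results, which we now state.

A defining function $r\in C^2(U)$ on a neighborhood $U$ of $\partial\Omega$, with $dr\neq0$, is called \emph{admissible} when $|dr|\in C^2(U)$. Define a $(1,0)$-vector field $L_r$, a real one-form $\alpha_r$, and a real two-form $\beta_r$ by
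\begin{equation}\label{eq:defs}
  \ip{Z,L_r}=\frac{\partial r(Z)}{|\partial r|^{2}},\qquad
  \alpha_r(Z)=\ddbar r(Z,\bar L_r),\qquad
  \beta_r=-\frac i2(\partial\alpha_r-\dbar\alpha_r),
\end{equation}
where $Z\in T^{1,0}(U)$. The derivatives of $\alpha_r$ are weak derivatives; Lemma \ref{lem:forms} shows that $\beta_r$ is continuous. Write $\N_P\subset T^{1,0}_P(\partial\Omega)$ for the null-space of the Levi-form at $P$, and $\N=\bigcup_{P\in\partial\Omega}\N_P$. For a real $C^2$ function $h$, set
\[
  Q_{r,h}(Z)=-i\beta_r(Z,\bar Z)+\ddbar h(Z,\bar Z)-\frac{\eta}{1-\eta}\abs{Zh-\alpha_r(Z)}^2.
\]
On $\N$ this depends on $h$ only through $h|_{\partial\Omega}$, by \eqref{eq:tangential} below.

\begin{thm}[Harrington]\label{thm:boundary}
Assume that $\Omega$ is Stein, that $r\in C^2(U)$ is admissible, and that $0\leq\eta<1$. Then each of the following conditions implies the others:
\begin{enumerate}
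\item $\eta<DF(\Omega)$;
\item $Q_{r,h}(Z)\geq C|Z|^2$ on $T^{1,0}(\partial\Omega)$ for some $h\in C^\infty(U)$ and $C>0$;
\item $Q_{r,h}(Z)\geq C|Z|^2$ on $\N$ for some $h\in C^2(\partial\Omega)$ and $C>0$.
\end{enumerate}
If $h$ is as in (2), or is a $C^2$ extension of a function as in (3), then $\rho=re^{-h}$ satisfies \eqref{eq:DF} near $\partial\Omega$ with some positive constant.
\end{thm}

\begin{cor}[Harrington]\label{cor:compact}
If $\Omega$ is Stein and $\partial\Omega$ contains a compact complex submanifold of positive dimension, then $DF(\Omega)=0$.
\end{cor}

For the geometric characterization, let $\nabla$ be the Chern connection, with curvature $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$. Let $\nu_{\mathbb{R}}$ be the outward unit normal, $J$ the complex structure, and $\nu=(\nu_{\mathbb{R}}-iJ\nu_{\mathbb{R}})/\sqrt2$. The second fundamental form $\sff(A,B)=-\ip{\nabla_A\nu_{\mathbb{R}},B}\nu_{\mathbb{R}}$ is extended $\mathbb{C}$-bilinearly from real vectors, while $\ip{\cdot,\cdot}$ is sesquilinear.

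\begin{thm}[Harrington]\label{thm:geometric}
Assume that $\Omega$ is Stein and that $0\leq\eta<1$. Then each of the following conditions implies the others:
\begin{enumerate}
\item $\eta<DF(\Omega)$;
\item for some Hermitian metric on $M$ and some $C>0$, every $Z\in\N_P$, $P\in\partial\Omega$, satisfies
\[
  \sum_{k=1}^{n-1}|\sff(Z,W_k)|^2+\frac12\ip{R(Z,\bar Z)\nu,\nu}\geq\frac{\eta}{1-\eta}|\sff(Z,J\nu_{\mathbb{R}})|^2+C|Z|^2,
\]
where $W_1,\dots,W_{n-1}$ is an orthonormal basis of $T^{1,0}_P(\partial\Omega)$;
\item for some Hermitian metric on $M$ and some $C>0$, every $Z\in\N$ satisfies
\[
  \frac12\abs{\nabla_{\bar Z}\nu-\ip{\nabla_{\bar Z}\nu,\nu}\nu}^2+\frac12\ip{R(Z,\bar Z)\nu,\nu}\geq\frac{\eta}{1-\eta}\abs{\ip{\nabla_{\bar Z}\nu,\nu}}^2+C|Z|^2;
\]
\item for some Hermitian metric on $M$ and some $C>0$, the signed distance to $\partial\Omega$ satisfies \eqref{eq:DF} near $\partial\Omega$.
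\end{enumerate}
\end{thm}

Low regularity causes two difficulties. The first is that the Levi-form has to be differentiated across the boundary. In \cite{Har22} this is done with a third-order covariant Hessian, its torsion identities, and an adapted parallel transport, and $\beta_r$ is built from these. We go in the opposite order. The structure equation for the line bundle spanned by $\nu$ involves only first derivatives of $\nu$, so it gives at once the continuity of $\beta_r$ and its curvature formula. The Leibniz rule then gives the required derivative of the complex Hessian.

The second difficulty is that the natural weight $\log(r/\rho)$ is only $C^1$ on $\partial\Omega$. In \cite{Har22} it is regularized by means of distributional estimates on the boundary, mollifying kernels, and Whitney's extension theorem. We use a different weight, the logarithm of the distance to $\{\rho=-t\}$. This function is already $C^2$. Since the distance has gradient of length one, the formula that proves sufficiency also computes the complex Hessian of this weight.

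Several ingredients have precedents. Cao, Shaw, and Wang \cite{CSW04} studied the connection and curvature forms of the complex normal bundle of equidistant hypersurfaces at low regularity. Adachi \cite{Ada15} related the exponent to that bundle on Levi-flat boundaries. Following the Hessian of the distance along normal lines is the method of \cite{HeMc12}; see also \cite{Liu26} for smooth domains. Passing to the distance from a level set is analogous to regularization by inf-convolution \cite{LaLi86}. The compactness argument for sufficiency and the conformal change of metric follow \cite{Har22}. What we believe to be new is the choice of weight and the derivation of both directions from Lemma \ref{lem:two_point}. No result of these papers is used in the proofs.

Section \ref{sec:regularity} treats the distance to level sets, and Section \ref{sec:forms} computes $\alpha_r$ and $\beta_r$. The comparison formula is in Section \ref{sec:level}. It yields necessity in Section \ref{sec:necessary} and sufficiency in Section \ref{sec:sufficient}, and Section \ref{sec:proofs} completes the proofs. The appendix contains a standard lemma on weak derivatives.

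\section{Regularity of Distances to Level Sets}\label{sec:regularity}

A Stein domain with $C^2$ boundary is Levi pseudoconvex, and we assume pseudoconvexity from now on. Thus $\N$ consists of the vectors $Z\in T^{1,0}(\partial\Omega)$ with $\ddbar r(Z,\bar Z)=0$, and its unit vectors form a compact set.

Recall also how Levi-forms of $C^2$ functions compare. Suppose that $f\in C^2$ vanishes on a $C^2$ hypersurface $\Sigma=\{r=0\}$ and that $df=c\,dr$ at $P\in\Sigma$. Then $f-cr$ is critical at $P$ and zero on $\Sigma$, so its real Hessian vanishes on $T_P(\Sigma)$. Hence
\begin{equation}\label{eq:tangential}
  \ddbar f(Z,\bar Z)=c\,\ddbar r(Z,\bar Z)\quad\text{for }Z\in T^{1,0}_P(\Sigma).
\end{equation}

Let $\rho$ be a $C^2$ defining function. For small $|t|$, let $\delta_t$ be the distance to $\Sigma_t=\{\rho=-t\}$, taken with the sign of $\rho+t$. Then $\delta=\delta_0$ is the signed distance to $\partial\Omega$. The next lemma is the regularity theorem of Krantz and Parks \cite{KrPa81} with a parameter, and we prove it by Foote's method \cite{Foo84}.

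\begin{lem}\label{lem:distance}
The function $(t,z)\mapsto\delta_t(z)$ is $C^2$ near $\{0\}\times\partial\Omega$, and $|d\delta_t|\equiv1$ there. In particular, $\delta$ is admissible. Moreover, $t^{-1}\delta_t\to|d\rho|^{-1}$ in $C^1(\partial\Omega)$ as $t\to0$.
\end{lem}

\begin{proof}
Let $\gamma_y$ be the Riemannian geodesic starting at $y$ with velocity $N(y)=\operatorname{grad}\rho(y)/|d\rho(y)|$. The $C^1$ map $F(y,s)=(-\rho(y),\gamma_y(s))$ is injective on $\partial\Omega\times\{0\}$. Its differential there, $(v,c)\mapsto(-d\rho(v),v+cN)$, is invertible. So $F$ is a $C^1$ diffeomorphism from a neighborhood of $\partial\Omega\times\{0\}$ onto a neighborhood of $\{0\}\times\partial\Omega$.

For $(t,z)$ close to $\{0\}\times\partial\Omega$, a shortest path from $\Sigma_t$ to $z$ is a short geodesic normal to $\Sigma_t$. Hence $F^{-1}(t,z)=(y,s)$, where $y$ is the point of $\Sigma_t$ nearest to $z$ and $s=\delta_t(z)$. In particular, $y$ and $s$ are $C^1$ functions of $(t,z)$. The first variation of arc length gives
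\[
  ds=\ip{dz,\gamma_y'(s)}-\ip{dy,N(y)}=\ip{dz,\gamma_y'(s)}+|d\rho(y)|^{-1}dt.
\]
The coefficients are $C^1$ in $(t,z)$, so $s$ is $C^2$, and $|d\delta_t|=|\gamma_y'(s)|=1$. On $\partial\Omega$ we have $\delta_0=0$, so $t^{-1}\delta_t$ is the average of $\partial\delta_\tau/\partial\tau$ over $\tau$ between $0$ and $t$. This derivative is $C^1$ in $(\tau,z)$ and equals $|d\rho|^{-1}$ on $\partial\Omega$ when $\tau=0$, which proves the last claim.
\end{proof}

\section{The Forms \texorpdfstring{$\alpha$ and $\beta$}{alpha and beta}}\label{sec:forms}

The definitions \eqref{eq:defs} make sense for any real $C^2$ function $r$ without critical points. For such a function put
\[
  \nu=L_r/|L_r|,\qquad \theta=\ip{\nabla\nu,\nu}.
\]
Then $\partial r=|\partial r|\ip{\cdot,\nu}$ and $\partial r(L_r)=1$. Since $|\nu|=1$, the continuous one-form $\theta$ is purely imaginary: $\theta(\bar Z)=-\overline{\theta(Z)}$. If $r$ is a defining function, then $\nu|_{\partial\Omega}$ is the complex normal from the introduction. So the values of $\theta$ on vectors tangent to $\partial\Omega$ do not depend on $r$.

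\begin{lem}\label{lem:forms}
For $Z\in T^{1,0}(M)$ we have
\begin{equation}\label{eq:alpha}
  \alpha_r(Z)=Z\log|dr|+\theta(Z).
\end{equation}
The weak derivative $d\theta$ is the continuous form
\begin{equation}\label{eq:structure}
  d\theta(A,B)=\ip{R(A,B)\nu,\nu}+\ip{\nabla_B\nu,\nabla_{\bar A}\nu}-\ip{\nabla_A\nu,\nabla_{\bar B}\nu}.
\end{equation}
If $|dr|\in C^2$, then $\beta_r$ is continuous and
\begin{equation}\label{eq:beta}
  -i\beta_r(Z,\bar Z)=\tfrac12d\theta(Z,\bar Z)-(\ddbar\log|dr|)(Z,\bar Z).
\end{equation}
\end{lem}

\begin{proof}
Take $Z$ and $W$ with constant coefficients in a holomorphic chart, so that $\nabla_{\bar Z}W=0$. Applying $\bar Z$ to $Wr=|\partial r|\ip{W,\nu}$ gives the pointwise identity
\begin{equation}\label{eq:levi}
  \ddbar r(W,\bar Z)=(\bar Z\log|dr|)\,\partial r(W)+|\partial r|\ip{W,\nabla_Z\nu}.
\end{equation}
Set $W=L_r=\nu/|\partial r|$ and conjugate to get \eqref{eq:alpha}.

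For a smooth section $\nu$ of $T^{1,0}(M)$, of any length, \eqref{eq:structure} follows by differentiating $\ip{\nabla\nu,\nu}$. Its right-hand side contains only first derivatives of $\nu$. Approximating in $C^1$ therefore proves it for our $\nu$.

Finally, \eqref{eq:alpha} says that $\alpha_r=d\log|dr|+\theta^{1,0}-\theta^{0,1}$. Hence
\[
  \partial\alpha_r-\dbar\alpha_r=2\ddbar\log|dr|+(d\theta)^{2,0}-(d\theta)^{1,1}+(d\theta)^{0,2},
\]
which proves the remaining assertions.
\end{proof}

Now let $r$ be a defining function and $Z\in\N_P$. For any $W\in T_P^{1,0}(M)$, the vector $W-\partial r(W)L_r$ is tangent to $\partial\Omega$. This gives the first identity below, and \eqref{eq:levi} with $W$ tangent gives the second:
\begin{equation}\label{eq:null}
  \ddbar r(W,\bar Z)=\partial r(W)\overline{\alpha_r(Z)},\qquad\nabla_Z\nu=\theta(Z)\nu.
\end{equation}
Thus $|\nabla_Z\nu|=|\theta(\bar Z)|$, and \eqref{eq:structure} becomes
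\begin{equation}\label{eq:K}
  \tfrac12d\theta(Z,\bar Z)=K(Z):=\tfrac12\abs{\nabla_{\bar Z}\nu-\theta(\bar Z)\nu}^2+\tfrac12\ip{R(Z,\bar Z)\nu,\nu}.
\end{equation}
For admissible $r$ and $h\in C^2$, Lemma \ref{lem:forms} now gives
\begin{equation}\label{eq:Q}
  Q_{r,h}(Z)=K(Z)+\ddbar f(Z,\bar Z)-\frac{\eta}{1-\eta}|Zf-\theta(Z)|^2\quad\text{on }\N,
\end{equation}
where $f=h-\log|dr|$. Neither $K$ nor $\theta|_{\N}$ depends on $r$.

\section{Levi-forms of Level Sets}\label{sec:level}

In this section we work in a holomorphic chart and use it to identify tangent vectors at different points. For a constant vector $Z$, we write $ZL_r$ for the componentwise derivative of $L_r$. The real vector field $X_r=\frac12(L_r+\bar L_r)$ is $C^1$ and satisfies $X_rr=1$.

\begin{lem}\label{lem:transport}
Suppose that $r$ and $|dr|$ are $C^2$ and $dr\neq0$. For constant $Z$, the following identities hold classically along every integral curve of $X_r$:
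\begin{align}
  X_r(Zr)&=\tfrac12\left(\alpha_r(Z)-\partial r(ZL_r)\right),\label{eq:transport1}\\
  X_r\left(\ddbar r(Z,\bar Z)\right)&=i\beta_r(Z,\bar Z)-\re\ddbar r(ZL_r,\bar Z).\label{eq:transport2}
\end{align}
\end{lem}

\begin{proof}
We have $\bar L_r(Zr)=\alpha_r(Z)$ by definition. Applying $Z$ to $L_rr=1$ gives $L_r(Zr)=-\partial r(ZL_r)$. This proves \eqref{eq:transport1}.

Next, $\alpha_r(\bar Z)=\ddbar r(L_r,\bar Z)$. Since $L_r$ is $C^1$ and $\ddbar r$ is continuous, the Leibniz rule holds in the weak sense, and \eqref{eq:defs} gives
\[
  i\beta_r(Z,\bar Z)=\re Z\left(\alpha_r(\bar Z)\right)=\re\left[L_r\left(\ddbar r(Z,\bar Z)\right)+\ddbar r(ZL_r,\bar Z)\right].
\]
This is \eqref{eq:transport2} in the weak sense. Its right-hand side is continuous by Lemma \ref{lem:forms}, so it holds along integral curves by Lemma \ref{lem:friedrichs}.
\end{proof}

The following comparison formula will be used for both directions of the main theorems.

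\begin{lem}\label{lem:two_point}
Let $r$ be an admissible defining function and $P\in\partial\Omega$. Suppose that
\begin{enumerate}
\item $r_j\to r$ in $C^2$ near $P$, and $|dr_j|\equiv|dr|$;
\item $x_j,y_j\to P$, and the flow of $X_{r_j}$ carries $x_j$ to $y_j$ in time $s_j\to0^+$;
\item $Z_j\to Z\in\N_P$, and $W_j=Z_j+O(s_j)$.
\end{enumerate}
Put $\sigma_j=s_j^{-1}\left(\partial r_j|_{x_j}(W_j)-\partial r_j|_{y_j}(Z_j)\right)$. Then
\begin{multline}\label{eq:two_point}
  s_j^{-1}\left(\ddbar r_j|_{x_j}(W_j,\bar W_j)-\ddbar r_j|_{y_j}(Z_j,\bar Z_j)\right)\\
  =-i\beta_r(Z,\bar Z)+|\sigma_j+\alpha_r(Z)|^2-|\sigma_j|^2+o(1).
\end{multline}
\end{lem}

\begin{proof}
Write $W_j=Z_j+s_jV_j$ with $V_j$ bounded. By (1) and Lemma \ref{lem:forms}, the right-hand sides of \eqref{eq:transport1} and \eqref{eq:transport2} for $(r_j,Z_j)$ converge uniformly near $P$ to those for $(r,Z)$. We integrate both equations from $x_j$ to $y_j$; below, all quantities attached to $r$ are evaluated at $P$. The first equation gives
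\begin{equation}\label{eq:sigma}
  2\sigma_j+\alpha_r(Z)=\partial r(2V_j+ZL_r)+o(1).
\end{equation}
The second shows that the left-hand side of \eqref{eq:two_point} equals
\[
  -i\beta_r(Z,\bar Z)+\re\ddbar r(2V_j+ZL_r,\bar Z)+o(1).
\]
By \eqref{eq:null} and \eqref{eq:sigma}, the middle term is, up to $o(1)$,
\[
  \re\left[(2\sigma_j+\alpha_r(Z))\overline{\alpha_r(Z)}\right]=|\sigma_j+\alpha_r(Z)|^2-|\sigma_j|^2.\qedhere
\]
\end{proof}

\section{The Index: Necessary Conditions}\label{sec:necessary}

\begin{prop}\label{prop:necessary}
Suppose that a $C^2$ defining function $\rho$ satisfies \eqref{eq:DF} near $\partial\Omega$ with constant $C$, and let $0<\tilde C<C$. Then for all sufficiently small $t>0$, the function $h=\log\delta_t$ is $C^2$ near $\partial\Omega$ and satisfies $Q_{\delta,h}(Z)\geq\tilde C|Z|^2$ on $\N$.
\end{prop}

\begin{proof}
The regularity follows from Lemma \ref{lem:distance}, since $\delta_t>0$ on $\partial\Omega$. Let $t_j\to0^+$, and let unit vectors $Z_j\in\N_{y_j}$ converge to $Z\in\N_P$. Put $r_j=\delta_{t_j}$ and $h_j=\log r_j$. By compactness, it is enough to show that $\liminf Q_{\delta,h_j}(Z_j)\geq C$ for all such sequences.

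Set $s_j=r_j(y_j)$ and $a=\alpha_\rho(Z)$. By Lemma \ref{lem:distance}, $s_j/t_j\to|d\rho(P)|^{-1}$ and $Z_jh_j\to-Z\log|d\rho|$. Applying \eqref{eq:alpha} to both $\delta$ and $\rho$, we obtain
\begin{equation}\label{eq:a}
  \alpha_\delta(Z)-Z_jh_j\to\theta(Z)+Z\log|d\rho|=a.
\end{equation}

Follow $X_{r_j}$ backward from $y_j$ for time $s_j$, arriving at $x_j\in\Sigma_{t_j}$. Put
\[
  W_j=Z_j-\partial r_j|_{x_j}(Z_j)L_{r_j}(x_j)\in T^{1,0}_{x_j}(\Sigma_{t_j}).
\]
Since $\partial r_j|_{y_j}(Z_j)=s_jZ_jh_j=O(s_j)$ and the $r_j$ are bounded in $C^2$, we have $W_j=Z_j+O(s_j)$. So Lemma \ref{lem:two_point} applies with $r=\delta$ and $\sigma_j=-Z_jh_j$. We also have
\[
  \ddbar h_j(Z_j,\bar Z_j)=s_j^{-1}\ddbar r_j|_{y_j}(Z_j,\bar Z_j)-|\sigma_j|^2.
\]
Combining this with \eqref{eq:two_point} and \eqref{eq:a} gives
\begin{equation}\label{eq:Q_level}
  Q_{\delta,h_j}(Z_j)=s_j^{-1}\ddbar r_j|_{x_j}(W_j,\bar W_j)-\frac{|a|^2}{1-\eta}+o(1).
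\end{equation}

It remains to bound the Levi-form of $\Sigma_{t_j}$ from below. At $x_j$, the hypothesis \eqref{eq:DF} reads
\[
  t_j^{-1}\ddbar\rho(W,\bar W)+(1-\eta)t_j^{-2}|W\rho|^2\geq C|W|^2.
\]
Take $W=W_j+ct_jL_\rho$ with $c=-a/(1-\eta)$. Then $W\rho=ct_j$ and $\ddbar\rho(W_j,\bar L_\rho)\to a$, so
\[
  t_j^{-1}\ddbar\rho|_{x_j}(W_j,\bar W_j)\geq C-2\re(\bar ca)-(1-\eta)|c|^2+o(1)=C+\frac{|a|^2}{1-\eta}+o(1).
\]
By \eqref{eq:tangential}, the first term on the right of \eqref{eq:Q_level} is this left-hand side multiplied by $t_j/(s_j|d\rho(x_j)|)$, a factor which tends to $1$. Hence $\liminf Q_{\delta,h_j}(Z_j)\geq C$.
\end{proof}

\section{The Index: Sufficient Conditions}\label{sec:sufficient}

\begin{prop}\label{prop:sufficient}
Let $r$ be admissible, let $h$ be $C^2$ near $\partial\Omega$, and suppose that $Q_{r,h}(Z)\geq C|Z|^2$ on $\N$. If $0<\tilde C<C$, then $\rho=re^{-h}$ satisfies \eqref{eq:DF} near $\partial\Omega$ with constant $\tilde C$.
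\end{prop}

\begin{proof}
If not, there are points $x_j\in\Omega$ tending to some $P\in\partial\Omega$ and unit vectors $W_j$ at $x_j$ for which \eqref{eq:DF} fails. Put $s_j=-r(x_j)$ and $\sigma_j=s_j^{-1}\partial r|_{x_j}(W_j)$. Since $u=-\log(-r)+h$, the failure means that at $x_j$
\begin{equation}\label{eq:failure}
  s_j^{-1}\ddbar r(W_j,\bar W_j)+|\sigma_j|^2+\ddbar h(W_j,\bar W_j)-\eta|\sigma_j+W_jh|^2<\tilde C.
\end{equation}
Follow $X_r$ from $x_j$ for time $s_j$, arriving at $y_j\in\partial\Omega$. Put
\[
  Z_j=W_j-\partial r|_{y_j}(W_j)L_r(y_j)\in T^{1,0}_{y_j}(\partial\Omega),\qquad\ell_j=\ddbar r|_{y_j}(Z_j,\bar Z_j)\geq0.
\]
The $Z_j$ are bounded, and $Z_j-W_j=O(s_j(1+|\sigma_j|))$. By \eqref{eq:transport2}, it follows that $\ddbar r|_{x_j}(W_j,\bar W_j)=\ell_j+O(s_j(1+|\sigma_j|))$. Thus \eqref{eq:failure} implies
\[
  s_j^{-1}\ell_j+(1-\eta)|\sigma_j|^2\leq O(1+|\sigma_j|).
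\]
Consequently $\sigma_j$ is bounded and $\ell_j\to0$. Along a subsequence, $Z_j$ and $W_j$ converge to a unit vector $Z\in\N_P$.

By Lemma \ref{lem:two_point} with $r_j=r$, the left-hand side of \eqref{eq:failure} equals
\begin{equation}\label{eq:limit}
  s_j^{-1}\ell_j-i\beta_r(Z,\bar Z)+\ddbar h(Z,\bar Z)+|\sigma_j+\alpha_r(Z)|^2-\eta|\sigma_j+Zh|^2+o(1).
\end{equation}
Completing the square shows that
\begin{equation}\label{eq:square}
  \min_{\sigma\in\mathbb{C}}\left(|\sigma+\alpha_r(Z)|^2-\eta|\sigma+Zh|^2\right)=-\frac{\eta}{1-\eta}|Zh-\alpha_r(Z)|^2.
\end{equation}
So \eqref{eq:limit} is at least $Q_{r,h}(Z)+o(1)\geq C+o(1)$, contradicting \eqref{eq:failure}.
\end{proof}

\begin{rem}\label{rem:converse}
The same computation gives a converse: if $h\in C^2$ and $re^{-h}$ satisfies \eqref{eq:DF} near $\partial\Omega$, then $Q_{r,h}(Z)\geq C|Z|^2$ on $\N$. Given $Z\in\N_P$, take $y_j=P$, $Z_j=Z$, and $W_j=Z+cs_jL_r(P)$, so that $\ell_j=0$. By \eqref{eq:sigma}, we may choose $c$ so that $\sigma_j$ tends to the minimizer in \eqref{eq:square}. Then \eqref{eq:limit} tends to $Q_{r,h}(Z)$.
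\end{rem}

The passage from a neighborhood of the boundary to the whole domain is standard.

\begin{lem}\label{lem:global}
If $\Omega$ is Stein and a $C^2$ defining function $\rho$ satisfies \eqref{eq:DF} near $\partial\Omega$ with $\eta>0$, then $DF(\Omega)\geq\eta$.
\end{lem}

\begin{proof}
We may assume that $\rho$ is a $C^2$ defining function on a neighborhood of $\overline\Omega$. Choose $b>0$ so that $v=-(-\rho)^\eta$ is strictly plurisubharmonic on $\{v>-3b\}\subset\Omega$. Let $\chi$ be smooth, convex, and nondecreasing, with $\chi(x)=x$ for $x\geq-b$ and $\chi$ constant for $x\leq-2b$. Let $\phi$ be smooth and strictly plurisubharmonic on $\Omega$, and let $\zeta\in C_0^\infty(\Omega)$ equal $1$ near $\{v\leq-b\}$.

For small $\epsilon>0$, the function $\tilde v=\chi(v)+\epsilon\zeta\phi$ is negative and strictly plurisubharmonic on $\Omega$, and it equals $v$ outside a compact set. Hence $-(-\tilde v)^{1/\eta}$ agrees with $\rho$ near $\partial\Omega$ and satisfies \eqref{eq:DF} on all of $\Omega$, with a possibly smaller constant.
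\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Assume (1). Some $\rho$ satisfies \eqref{eq:DF} with an exponent larger than $\eta$, and hence with $\eta$. By Proposition \ref{prop:necessary} and \eqref{eq:Q}, condition (3) holds with $h=\log\delta_t+\log|dr|$ for small $t>0$.

Assume (3), and extend $h$ to a $C^2$ function near $\partial\Omega$. For a constant $A$ and $Z\in T^{1,0}(\partial\Omega)$,
\[
  Q_{r,h+Ar}(Z)=Q_{r,h}(Z)+A\,\ddbar r(Z,\bar Z).
\]
The unit vectors in $T^{1,0}(\partial\Omega)$ with $Q_{r,h}\leq C/2$ form a compact set disjoint from $\N$, so the Levi-form has a positive lower bound on this set. Thus $Q_{r,h+Ar}(Z)\geq\frac C2|Z|^2$ on $T^{1,0}(\partial\Omega)$ for large $A$. Approximating $h+Ar$ in $C^2$ near $\partial\Omega$ by functions in $C_0^\infty(U)$ gives (2). Clearly (2) implies (3).

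Assume (3) again. By compactness, it persists with the constant $C/2$ when $\eta$ is replaced by a slightly larger $\eta'<1$. Proposition \ref{prop:sufficient} and Lemma \ref{lem:global} then give $DF(\Omega)\geq\eta'>\eta$, which is (1). The last assertion of the theorem is Proposition \ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
We have $\nu_{\mathbb{R}}=(\nu+\bar\nu)/\sqrt2$ and $J\nu_{\mathbb{R}}=i(\nu-\bar\nu)/\sqrt2$. Since $|\sff(Z,B)|=|\ip{\nabla_{\bar Z}\nu_{\mathbb{R}},B}|$ and $\nabla$ preserves types,
\[
  |\sff(Z,W_k)|^2=\tfrac12\abs{\ip{\nabla_{\bar Z}\nu,W_k}}^2,\qquad
  |\sff(Z,J\nu_{\mathbb{R}})|=\tfrac12\abs{\theta(\bar Z)-\overline{\theta(Z)}}=|\theta(Z)|.
\]
Therefore the inequalities in (2) and (3) both read
\begin{equation}\label{eq:geometric}
  K(Z)-\frac{\eta}{1-\eta}|\theta(Z)|^2\geq C|Z|^2\quad\text{on }\N.
\end{equation}

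Assume (1). Start with any Hermitian metric, let $r$ be its signed distance function, and take $h$ from Theorem \ref{thm:boundary}(2). After a cutoff, $h\in C^\infty(M)$. Replace the metric by $e^{-2h}\ip{\cdot,\cdot}$. By \eqref{eq:defs}, this does not change $L_r$, $\alpha_r$, $\beta_r$, or $Q_{r,h}$. In the new metric $|dr|=e^h$, so $r$ is still admissible and $f=0$ in \eqref{eq:Q}. The two metrics are comparable on $\partial\Omega$, so the new one satisfies \eqref{eq:geometric}.

By \eqref{eq:Q}, the inequality \eqref{eq:geometric} says that $Q_{\delta,0}(Z)\geq C|Z|^2$ on $\N$. It therefore implies (4) by Proposition \ref{prop:sufficient}. Finally, if (4) holds, then Proposition \ref{prop:necessary} with $\rho=\delta$ gives condition (3) of Theorem \ref{thm:boundary} for $r=\delta$, and (1) follows.
\end{proof}

Remark \ref{rem:converse} with $r=\delta$ and $h=0$ shows in addition that conditions (2), (3), and (4) of Theorem \ref{thm:geometric} hold for exactly the same metrics.

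The corollary follows from the exactness of the curvature of the normal bundle, an observation familiar from the Levi-flat case \cite{Siu00,CSW04}.

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Let $S\subset\partial\Omega$ be a compact complex submanifold of dimension $m\geq1$, so that $T^{1,0}(S)\subset\N$. If $DF(\Omega)>0$, choose a metric satisfying \eqref{eq:geometric} with $\eta=0$. The Chern curvature has type $(1,1)$, so \eqref{eq:structure} and \eqref{eq:null} give $d\theta(Z,W)=0$ for $Z,W\in T^{1,0}(S)$. By \eqref{eq:K}, the real form $i\,d\theta$ therefore restricts to a positive $(1,1)$-form on $S$, and $\int_S(i\,d\theta)^m>0$. But the proof of \eqref{eq:structure} exhibits $d\theta$ as a uniform limit of smooth exact forms near $\partial\Omega$. By Stokes' theorem the integral is zero, a contradiction.
\end{proof}

\appendix

\section{Weak Derivatives Along a \texorpdfstring{$C^1$}{C1} Vector Field}

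The following is a form of Friedrichs' lemma \cite{Fri44}.

\begin{lem}\label{lem:friedrichs}
Let $X$ be a real $C^1$ vector field on an open subset of $\mathbb{R}^m$. Let $f$ and $g$ be continuous functions with $Xf=g$ in the weak sense. Then $(f\circ\gamma)'=g\circ\gamma$ for every integral curve $\gamma$ of $X$.
\end{lem}

\begin{proof}
Let $f_\epsilon$ and $g_\epsilon$ be the convolutions of $f$ and $g$ with a standard mollifier $\chi_\epsilon$. Since a compactly supported divergence has integral zero,
\[
  Xf_\epsilon(x)-g_\epsilon(x)=\int(f(y)-f(x))\dv_y\left[\chi_\epsilon(x-y)(X(y)-X(x))\right]dy.
\]
The divergence is supported in $|y-x|\leq\epsilon$, and its $L^1$ norm is bounded uniformly in $\epsilon$ and locally uniformly in $x$. As $f$ is continuous, $Xf_\epsilon\to g$ locally uniformly. Now let $\epsilon\to0$ in the identity $f_\epsilon(\gamma(t))-f_\epsilon(\gamma(0))=\int_0^tXf_\epsilon(\gamma(s))\,ds$.
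\end{proof}

\end{document}
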